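# The asymptotic expansion of the discrete harmonic potential is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the harmonic potential is recovered exactly from its asymptotic expansion by Borel summation, both for balanced walks on doubly periodic planar graphs and for the simple random walk on $\mathbb Z^d$. On $\mathbb Z^2$ we also find all the coefficients, prove the sign pattern observed by Kozma and Schreiber, and bound the error explicitly at every order and every point.

## 1. Introduction

Let $P_n(x)$ be the probability that a balanced lattice walk started at $0$ is at $x$ after $n$ steps. Its harmonic potential is
$$a(x)=\sum_{n\ge0}\big(P_n(0)-P_n(x)\big).\tag{1}$$
Green functions and hitting probabilities of finite sets can be computed from $a$ [Sp], so its behaviour at infinity has been studied closely. For the simple random walk on $\mathbb Z^2\subset\mathbb C$,
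$$a(x)\sim\frac2\pi\big(\log|x|+\gamma+\log\sqrt8\big)-\operatorname{Re}\Big(\frac{x^4}{6\pi|x|^6}+\frac{3x^4}{20\pi|x|^8}+\frac{5x^8}{24\pi|x|^{12}}+\cdots\Big).\tag{2}$$
Expansions of arbitrary order for lattice walks are due to Fukai and Uchiyama [FU, U]; see also [MaR], and [KU] for periodic graphs. Kozma and Schreiber [KS] gave two algorithms for the coefficients. They observed that all the corrections they computed in (2) have the same sign, and left this unexplained. They also obtained an explicit error constant at one fixed order, by computer.

These results concern finitely many terms as $x\to\infty$. The full series (2) diverges, and an asymptotic series cannot detect exponentially small terms, so it need not determine $a$ at any given point. Our main result is that it does. If $a_0$ is the leading part and $a_m$ is the term of degree $-m$, then
$$a(x)=a_0(x)+\int_0^\infty e^{-s}\Big(\sum_{m\ge1}a_m(x)\frac{s^m}{m!}\Big)ds,\tag{3}$$
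where the inner series is continued analytically.

Theorem 1 proves (3), outside a finite set, for every balanced walk on every doubly periodic planar graph, reversible or not. On finitely many rays the integral must be averaged over the two sides of the real axis. For the walk in (2), every $x\neq0$ is covered. Theorem 2 proves (3) for the simple random walk on $\mathbb Z^d$, $d\ge3$, with the coordinate hyperplanes reached by continuity. Formula (3) does not hold for all bounded walks. In section 5.1 we add diagonal steps to $\mathbb Z^2$ and find the exact weight at which it fails.

Theorem 3 gives a formula for every coefficient in (2) and settles the sign question. It does the same for the triangular and directed triangular lattices. Together with (3), the signs give Theorem 4: on $\mathbb Z^2$,
$$\Big|a(x)-\sum_{m<K}a_m(x)\Big|\le\frac2\pi\,\frac{K!}{(\kappa|x|)^K},\qquad\kappa=\log(3+2\sqrt2),\tag{4}$$
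for all $x\ne0$ and all $K\ge2$.

The closest earlier results are the contour integral formulas of Kenyon [K1] for isoradial graphs and of Boutillier, Cimasoni and de Tilière [BCT] for dimer models on minimal graphs. They express the inverse operator as an integral on a spectral curve. We show that the germ of this curve at one point, which is all the expansion sees, gives the whole integral by continuation along a single ray. Planarity enters through the theorem of Kenyon, Okounkov and Sheffield [KOS] that such curves are Harnack curves.

### 1.1. Standard definitions

A *doubly periodic planar graph* is a connected, locally finite graph drawn in the plane without crossings, invariant under $\mathbb Z^2$, with a finite fundamental set of vertices $V_0$. A walk on it is an irreducible, $\mathbb Z^2$-invariant Markov chain $R_n$ that moves along edges. It is *balanced* if $R_n/n\to0$. With $p_n$ the transition probabilities, its potential is
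$$a(u,v)=\lim_{r\uparrow1}\sum_nr^n\big(p_n(v,v)-p_n(u,v)\big).$$
For a lattice walk, $a(0,x)$ is (1).

A *planar lattice walk* is a balanced irreducible walk on $\mathbb Z^2$ with $|\det(\nu,\nu')|\le1$ for any two steps $\nu,\nu'$. Its steps, drawn as segments, do not cross. The square, triangular and directed triangular lattices are examples.

The *Borel transform* of a real series $\sum c_m$ is $b(s)=\sum c_ms^m/m!$. Suppose that $b$ converges near $0$ and continues analytically along $[0,\infty)$. The *Borel sum* is then $\int_0^\infty e^{-s}b(s)\,ds$, provided this converges absolutely.

If $b$ continues along a path $\Gamma$ obtained from $[0,\infty)$ by finitely many small detours below the axis, the *averaged Borel sum* is $\operatorname{Re}\int_\Gamma e^{-s}b(s)\,ds$. This is the mean of the integrals over $\Gamma$ and $\bar\Gamma$.

We write $\mathbb H$ for the open upper half plane, $\mathbb T$ for the unit circle, and $[s^m]f$ for a Laurent coefficient.

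## 2. The planar case

**Theorem 1.** *For every balanced walk on a doubly periodic planar graph there are $\tau>0$ and $r_0\ge0$ such that the following holds for all $u,v\in V_0$ and $x\in\mathbb Z^2\setminus\{0\}$.*

1. *As $n\to\infty$, $a(u,v+nx)\sim\tau\log n+\sum_{m\ge0}a_m(x)n^{-m}$. This series diverges for every $n$.*
2. *If $|x|>r_0$, the averaged Borel sum of $\sum_{m\ge1}a_m(x)$ exists and equals $a(u,v+x)-a_0(x)$.*
3. *Outside finitely many rays, it is an ordinary Borel sum.*

*For a planar lattice walk one may take $r_0=0$, and only rays through steps can be exceptional.*

For $\zeta\in(\mathbb C^*)^2$ define a $V_0\times V_0$ matrix and its characteristic polynomial by
$$T_{uv}(\zeta)=\sum_xp_1(u,v+x)\zeta^x,\qquad P=\det(I-T).$$
Let $(Q_{uv})$ be the adjugate of $I-T$, and let $N$ be the Newton polygon of $P$.

We need some standard consequences of irreducibility and the Perron–Frobenius theorem. The only zero of $P$ on $\mathbb T^2$ is $(1,1)$. Since the walk is balanced, $P(e^{i\theta})$ is a positive definite quadratic form in $\theta$ plus $O(|\theta|^3)$. The number $Q_{uv}(1,1)$ is positive and independent of $u$. Fourier inversion and dominated convergence then give
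$$a(u,v+x)=\int_{\mathbb T^2}\frac{Q_{vv}(\zeta)-\zeta^{-x}Q_{uv}(\zeta)}{P(\zeta)},\tag{5}$$
with respect to normalized Haar measure.

On $\mathbb T^2\setminus\{(1,1)\}$, define $\log P$ by summing the principal logarithms of the eigenvalues of $I-T$. This function is continuous, commutes with conjugation, and has bounded imaginary part.

By Temperley's bijection, $P$ is the characteristic polynomial of a periodic bipartite planar dimer model with nonnegative weights [Su, Proposition 3.1]. It therefore defines a Harnack curve [KOS, Theorem 5.1]; see also [K2] for the reversible case. We use only the following consequence [MR; KO, §2.2]:

**(H)** *$P$ is square-free, and has at most two zeros on each torus $\{|\zeta_1|=r_1,\ |\zeta_2|=r_2\}$.*

Fix $u,v$ and a primitive vector $e\in\mathbb Z^2$, and put $Q=Q_{uv}$. Change the basis of $\mathbb Z^2$ to obtain monomial coordinates $(z,w)$ with $z=\zeta^{-e}$. Two analytic branches of $P=0$ pass through $(1,1)$. They have the form $\log w=c_\pm\log z+\cdots$, with $c_\pm$ nonreal and conjugate.

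**Lemma 1.** *For $z\in\mathbb H$ the roots of $P(z,\cdot)$ are simple and satisfy $0<|w_1|<\dots<|w_D|<\infty$. Each function $\theta\mapsto|w_j(re^{i\theta})|$ is strictly monotone on $[0,\pi]$, in a direction independent of $r$. For fixed $r$, the ranges of these functions have disjoint interiors.*

*The branches through $(1,1)$ are two consecutive roots $w_k,w_{k+1}$. The modulus of $w_k$ decreases with $\theta$, and that of $w_{k+1}$ increases. On circles separating them, $P(z,\cdot)$ has winding number zero.*

*Proof.* By (H), $P(z,\cdot)$ never vanishes identically. So the ordered moduli of its roots are continuous functions $m_j:\mathbb C^*\to[0,\infty]$. Outside a finite set $X$ of values of $z$, the roots are simple, finite and nonzero.

Suppose that $z,z'\in\mathbb H\setminus X$, $|z|=|z'|$ and $m_j(z)=m_{j'}(z')$, with $(j,z)\ne(j',z')$. The two corresponding zeros and their conjugates are four zeros on one torus, contradicting (H). This proves strict monotonicity and disjointness on semicircles that avoid $X$.

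On the remaining semicircles, continuity gives disjoint interiors and weak monotonicity. The monotonicity is strict because no value is repeated off $X$. For $z\in\mathbb H$, each $m_j(z)$ lies in the interior of its range, which proves the first assertion. By continuity, the direction of monotonicity cannot change with $r$.

Now take $z=e^{i\theta}$ with small $\theta>0$. On the two branches, $\log|w|=-\theta\operatorname{Im}c_\pm+O(\theta^2)$, while all other roots stay away from $\mathbb T$. This identifies $k$ and the two directions. The winding number is zero because $\log P(z,\cdot)$ is continuous on $\mathbb T$. ∎

The separating circle has roots on both sides, so $P$ contains both positive and negative powers of $w$. Since $e$ was arbitrary, $0$ is an interior point of $N$. Define $h>0$ by $he\in\partial N$. Then $h\le C/|e|$. Here and below, $C$ does not depend on $e$.

Set
$$F(z)=\frac1{2\pi i}\oint\frac QP\,\frac{dw}w,\qquad\rho_j(z)=\frac{Q}{w\,\partial_wP}\big(z,w_j(z)\big),$$
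where the circle separates $w_k$ from $w_{k+1}$. For $z\in\mathbb T\setminus\{1\}$ the circle can be taken to be $\mathbb T$. These functions are algebraic, and holomorphic in $\mathbb H$.

**Lemma 2.** *$F$ is holomorphic on $\mathbb C\setminus[0,\infty)$ and real on the negative axis. The function $F-\frac12(\rho_k-\rho_{k+1})$ continues holomorphically from $\mathbb H$ across the positive axis, and is real there.*

*Proof.* For $z\notin[0,\infty)$, Lemma 1 gives
$$m_k(z)<m_k(|z|)\le m_{k+1}(|z|)<m_{k+1}(z).$$
So a separating circle exists, and the first claim follows.

For $r>0$ the same lemma gives
$$m_{k-1}(r)\le m_k(-r)<m_k(r),\qquad m_{k+1}(r)<m_{k+1}(-r)\le m_{k+2}(r),$$
where $m_0=0$ and $m_{D+1}=\infty$. Near $z=r$ there is therefore a fixed annulus containing only the roots $w_k$ and $w_{k+1}$. The integrals $F_-$ and $F_+$ over its inner and outer circles are holomorphic near $r$, and real for real $z$. In $\mathbb H$ we have $F=F_-+\rho_k=F_+-\rho_{k+1}$. The function in question is thus $\frac12(F_-+F_+)$. ∎

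The next estimate is what makes $r_0$ independent of the direction.

**Lemma 3.** *As $z\to0$ in $\mathbb H$, the functions $F,\rho_k,\rho_{k+1}$ are $O(|z|^{-Ch})$. For a planar lattice walk they are $O(|z|^h)$. The implied constants may depend on $e$.*

*Proof.* Each root has a Puiseux expansion at $0$. Let $w_k\sim cz^\delta$, and call $\delta$ the order of $w_k$. Let $\ell$ be the linear function on exponents that assigns $\alpha+\delta\beta$ to $z^\alpha w^\beta$.

The roots of order $\delta$ correspond to the side of $N$ on which $\ell$ is minimal. The $\beta$-coordinates of the ends of this side are the winding numbers of $P$ on $|w|=\epsilon|z|^\delta$ and on $|w|=|z|^\delta/\epsilon$, for small fixed $\epsilon$ and $z\to0$. By Lemma 1, the first is at most $-1$ and the second is at least $0$.

The side therefore meets the line $\beta=0$. It does so at $(-h,0)$, which is the point $he$. Hence $\min_N\ell=-h$. As $N$ contains a fixed disc around $0$, we get $\|\ell\|\le Ch$ in the original coordinates. It follows that
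$$|P|\asymp|z|^{-h},\qquad Q=O(|z|^{-Ch})\qquad\text{on }|w|=\epsilon|z|^\delta.\tag{6}$$
Now $F$ is the integral over this circle plus the residues $\rho_j$ at some roots of order $\delta$. It remains to bound those residues.

The form $\rho_j\,dz/z$ is the Poincaré residue of $\frac QP\frac{d\zeta_1\wedge d\zeta_2}{\zeta_1\zeta_2}$. Up to sign it is independent of $e$. Its poles on the compactified, normalized curve therefore have order at most $C$.

As $z\to0$, a root of order $\delta$ tends to a point of this curve at which $z$ vanishes to some order $M\ge1$. The monomial $\zeta^\nu$ has order $M\ell(\nu)$ at that point. So $M\ell$ is a nonzero integer-valued linear function on $\mathbb Z^2$, and $1/M\le\|\ell\|\le Ch$. Thus $\rho_j=O(|z|^{-C/M})=O(|z|^{-Ch})$, with a new $C$. The same argument applies to the order of $w_{k+1}$, with winding numbers at most $0$ and at least $1$.

For a planar lattice walk, $Q=1$, and the determinant condition implies that each side of $N$ contains exactly two steps. The leading coefficients of the roots then solve a binomial equation, whose roots are simple. Hence $|w\partial_wP|\asymp|z|^{-h}$ at these roots, and the bound improves as stated. ∎

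**Lemma 4.** *Let $\varphi(r)$ be the continuous argument of $w_{k+1}(r+i0)$ with $\varphi(1)=0$. Then $0<\varphi(r)\le\pi h$ for $0<r<1$. In particular, if $e\notin N$, then $w_k$ and $w_{k+1}$ are simple, nonreal and conjugate on all of $(0,1)$.*

*Proof.* Since $|w_{k+1}|$ increases with $\arg z$, the Cauchy–Riemann equations show that $\varphi$ is nonincreasing in $r$. It is positive just below $1$, because $c_\pm$ are nonreal. It suffices to show that $\varphi(0+)=\pi h$.

The winding number being zero, we can write
$$P=E(z)\prod_{j\le k}\Big(1-\frac{w_j}w\Big)\prod_{j>k}\Big(1-\frac w{w_j}\Big),$$
where $\log E$ is the mean of $\log P$ over a separating circle. The circles used in Lemma 2 show that $E$ is holomorphic, real and nonzero on the negative axis. They show the same for $E/w_{k+1}$ on the positive axis. So the increment $J(r)$ of $\arg E$ along the upper semicircle from $r$ to $-r$ equals a constant minus $\varphi(r)$.

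On the unit semicircle, the mean of $\operatorname{Im}\log P(z,\cdot)$ over $\mathbb T$ is continuous up to the endpoints, by bounded convergence. It vanishes at $z=\pm1$ by conjugation symmetry. Hence $J(1)=0$ and $J=-\varphi$.

On the circle in (6), all the factors in the two products are bounded above and below. So $|E|\asymp|z|^{-h}$, and the Puiseux expansion of $E$ gives $J(0+)=-\pi h$.

If $e\notin N$, then $h<1$, so $w_{k+1}$ is nonreal on $(0,1)$. Its conjugate is a root of the same modulus, which can only be $w_k$. ∎

*Proof of Theorem 1.* Define
$$B(s)=\frac i{2\pi}(\rho_k-\rho_{k+1})(e^{-s}),\qquad-\pi<\operatorname{Im}s<0.$$
Being algebraic in $e^{-s}$, it has finitely many singularities on $(0,\infty)$. Let $\Gamma$ pass below them.

Near $0$, $B$ is meromorphic with a simple pole, and is real for real $s$. Call its residue $\tau$. The behaviour of $Q/P$ at $(1,1)$ gives $F(e^{i\theta})\sim c/\theta$ as $\theta\downarrow0$, with $c>0$. By Lemma 2, $\tau=c/\pi>0$. Since the residue form does not depend on $e$ except for sign, $\tau$ does not depend on $e$.

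Take integers $n,n'>Ch$. By (5) and conjugation symmetry,
$$a(u,v+ne)-a(u,v+n'e)=\frac1\pi\operatorname{Im}\int(z^{n'}-z^n)F(z)\,\frac{dz}z,$$
where the integral runs over the upper unit semicircle from $1$ to $-1$.

By Lemmas 2 and 3, we may deform this path into $e^{-\Gamma}$ followed by the segment from $0$ to $-1$. The segment contributes a real number. So does the part $F-\frac12(\rho_k-\rho_{k+1})$ of the integrand, for which $\Gamma$ can be straightened. What remains is
$$a(u,v+ne)-a(u,v+n'e)=\operatorname{Re}\int_\Gamma(e^{-n's}-e^{-ns})B(s)\,ds.\tag{7}$$
Put $b(s)=-\int_0^s(B(t)-\tau/t)\,dt$. Frullani's integral and an integration by parts turn (7) into
$$a(u,v+ne)=\text{const}+\tau\log n+\operatorname{Re}\int_\Gamma ne^{-ns}b(s)\,ds.\tag{8}$$

Watson's lemma now gives the expansion, with $a_m(ne)=n^{-m}m!\,[s^m]b$ for $m\ge1$. The Borel transform at $x=ne$ is therefore $b(s/n)$, and (8) is clause 2. The condition $n>Ch$ holds once $|x|$ exceeds a constant. For a planar lattice walk, Lemma 3 gives (7) for all $n,n'\ge0$, so $r_0=0$.

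If $e\notin N$, Lemma 4 shows that $B$ is real analytic on $(0,\infty)$. This is clause 3. For a planar lattice walk, $N$ is a union of unimodular triangles with a vertex at $0$, so its nonzero lattice points are steps.

Finally, suppose the series converged for some $n$. Then $B-\tau/s$ would be entire. The functions $B(s+2\pi ij)$, $j\in\mathbb Z$, all satisfy one polynomial equation over $\mathbb C(e^{-s})$, so two of them coincide. Then $B$ is periodic and has a second pole, a contradiction. ∎

Exactness yields information at all distances, as in the following example. For related monotonicity results on first passage locations, see [Ws].

**Corollary.** *For a planar lattice walk and a primitive $e$ that is not a step,*
$$a(ne)=\int_0^\infty(1-e^{-ns})B(s)\,ds\qquad\text{with }B\ge0.$$
*So $n\mapsto a(ne)$ is increasing and concave, and its increments are completely monotone.*

*Proof.* The formula is (7) with $n'=0$. Here $B=\frac1\pi\operatorname{Im}\rho_{k+1}$. If the step $\nu$ has probability $p_\nu$ and monomial $z^\alpha w^\beta$, then for $z\in(0,1)$,
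$$\operatorname{Im}\rho_{k+1}^{-1}=-\sum_\nu p_\nu z^\alpha|w_{k+1}|^\beta\,\beta\sin\beta\varphi.$$
Since $he$ is a convex combination of steps, $h|\beta|=|\det(he,\nu)|\le1$. Lemma 4 gives $|\beta\varphi|\le\pi$, so every $\beta\sin\beta\varphi$ is nonnegative. ∎

## 3. Higher dimensions

Let $d\ge3$, and let the walk take each of the steps $\pm e_i$ with probability $c_i/2>0$. Put $G(x)=\sum_nP_n(x)$, so that $a=G(0)-G$ and $a_0=G(0)$. The terms $a_m$ are continuous homogeneous functions on $\mathbb R^d\setminus\{0\}$ [U, KS].

**Theorem 2.** *The series $\sum_{m\ge1}a_m(x)$ is Borel summable at every $x\in\mathbb R^d$ with no zero coordinate. Its sum extends continuously to $\mathbb R^d$, and the extension equals $-G$ on $\mathbb Z^d$.*

In particular, even $G(0)$ is recovered from the decaying terms of the expansion. The proof starts from the classical steepest descent path for a Bessel function; compare [Wa, §6.22 and §8.5].

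**Lemma 5.** *For $t,\nu>0$ and $|y|<\pi$, define $\xi>0$ and $\psi$ by*
$$\sinh\xi=\frac{\nu y}{t\sin y},\qquad\psi(t,y,\nu)=t-t\cosh\xi\cos y+\nu\xi.$$
*Then $e^{-t}I_\nu(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\psi}\,dy$. Moreover:*

1. *$\partial_y\psi$ has the sign of $y$, and $\psi\to\infty$ as $|y|\to\pi$, locally uniformly in $t$;*
2. *$\psi(t,0,\nu)$ has negative $t$-derivative, and decreases from $\infty$ to $0$;*
3. *$\psi\ge t(1-\cos y)$.*

*Proof.* In Schläfli's formula
$$I_\nu(t)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{t\cosh\zeta-\nu\zeta}\,d\zeta,$$
take the path $\zeta=\xi+iy$. The exponent is real on this path and equals $t-\psi$. Since $\xi$ is even in $y$, the part containing $d\xi$ cancels. This proves the formula.

We have $\partial_y\psi=-(t\sinh\zeta-\nu)\zeta'(y)$, which vanishes only at $y=0$. The limit at $\pm\pi$ is immediate, and clause 1 follows. Clause 2 follows from
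$$\psi(t,0,\nu)=t-\sqrt{t^2+\nu^2}+\nu\operatorname{arsinh}(\nu/t).$$
For clause 3, write
$$\frac\psi t-(1-\cos y)=\xi\sinh\xi\,\frac{\sin y}y-(\cosh\xi-1)\cos y.$$
This is nonnegative because $\xi\sinh\xi\ge\cosh\xi-1$ and $\frac{\sin y}y\ge\max(\cos y,0)$. ∎

*Proof of Theorem 2.* In continuous time the coordinates of the walk are independent, so
$$G(x)=\int_0^\infty\prod_ie^{-c_it}I_{|x_i|}(c_it)\,dt.$$
Use this formula to define $G$ on $\mathbb R^d$. It is continuous, since $0<I_\nu\le I_0$.

Fix $x$ with no zero coordinate. As $\psi$ is homogeneous of degree one in $(t,\nu)$, we have for all $r>0$
$$G(rx)=\frac r{(2\pi)^d}\int_0^\infty\!\!\int_{(-\pi,\pi)^d}e^{-r\Psi}\,dy\,dt,\qquad\Psi=\sum_i\psi(c_it,y_i,|x_i|).$$
Substitute $t=\epsilon^{-2}$ and $y=\epsilon\eta$. This gives
$$G(rx)=r\int_0^\infty e^{-rs}\,dV(s),\qquad V(s)=\frac2{(2\pi)^d}\int_{\Psi\le s,\ \epsilon>0}\epsilon^{d-3}\,d\epsilon\,d\eta.\tag{9}$$
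We claim that $V$ is real analytic on $[0,\infty)$.

The definition of $\psi$ shows that $\Psi$ extends analytically to
$$\Omega=\{(\epsilon,\eta)\in\mathbb R^{1+d}:|\epsilon\eta_i|<\pi\text{ for all }i\}.$$
The extension is even in $\epsilon$ and in each $\eta_i$, and
$$\Psi(0,\eta)=\sum_i\frac{c_i\eta_i^2}2,\qquad\Psi(\epsilon,0)=\epsilon^2\sum_i\frac{x_i^2}{2c_i}+O(\epsilon^4).$$
So the origin is a nondegenerate minimum. Elsewhere $\Psi$ is positive and has no critical point. For $\epsilon=0$ this follows from the display, and for $\epsilon\ne0$ from clauses 1 and 2 of Lemma 5.

The sets $\{\Psi\le s\}$ are compact in $\Omega$. Indeed, clauses 1 and 2 bound $\epsilon$, and clause 3 bounds $\eta$. If some $|y_i|\ge\pi/2$, clause 3 also bounds $t$ from above, and clause 1 then keeps $|y_i|$ away from $\pi$.

Fix $s_0>0$. The analytic flow of $\nabla\Psi/|\nabla\Psi|^2$ carries the compact level set $\{\Psi=s_0\}$ onto nearby level sets. By evenness it preserves the half space $\epsilon>0$. Thus $V'(s)$ is the integral, over a fixed half of that level set, of a function analytic in $s$ uniformly over the set. So $V$ is analytic at $s_0$.

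For small $s$, use polar coordinates in $(\epsilon,\eta)$. By the implicit function theorem and evenness, the level set $\{\Psi=s\}$ has radius $\sqrt s\,g(s,\omega)$ in direction $\omega$, with $g$ analytic. The radial integral in (9) is proportional to the power $2d-2$ of this radius. Hence $V(s)$ is $s^{d-1}$ times an analytic function, which proves the claim.

By Watson's lemma, $V'$ is the Borel transform of the expansion of $G(rx)$ in powers of $1/r$. The coefficients of that expansion are homogeneous in $x$, and continuous off the coordinate hyperplanes. They equal $-a_m(x)$ at lattice points, and hence at all such $x$. Taking $r=1$ in (9) completes the proof. ∎

## 4. The signs of the coefficients

Let $q\in\{3,4,6\}$, and consider the walk whose steps are the $q$-th roots of unity, with equal probabilities. These are the walks on the directed triangular, square and triangular lattices. Put $A=3,\sqrt8,\sqrt{12}$ respectively, so that $A^{q-2}=q!/(q-1)$. Define power series $\lambda(\mu)$ and $U(\mu)$ by
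$$\lambda'=1+\lambda^q,\qquad U'=\lambda^{q-2},\qquad\lambda(0)=U(0)=0.$$

**Theorem 3.** *For these walks $\tau=\frac2\pi\sin\frac{2\pi}q$, and for $m\ge1$,*
$$a_m(x)=-\tau\sum_{j\ge0}c_{m,j}\frac{\operatorname{Re}x^{m+2j}}{|x|^{2m+2j}},\qquad c_{m,j}=\frac{(m+j-1)!}{j!\,A^m}\,[\mu^{m+j-1}]\,\frac{U^j\lambda'}\lambda.$$
*We have $c_{m,j}>0$ if $q$ divides $m+2j$ and $(q-2)j\le m$. Otherwise $c_{m,j}=0$.*

For $q=4$ this gives $c_{2,1}=\frac1{12}$, $c_{4,0}=\frac3{40}$ and $c_{4,2}=\frac5{48}$, in agreement with (2).

We parametrize the spectral curve by discrete exponentials, as in [K1]. Regard $\mu$ and $U$ as functions of $\lambda$ near $0$. For $x$ in the lattice, put
$$\chi_x(\lambda)=\exp\big(A(x\mu-\bar xU)\big).$$

**Lemma 6.** *The characters $\zeta^x=\chi_x(\lambda)$ parametrize a branch of $P=0$ through $(1,1)$. If $\lambda$ is determined by $s=A(e\mu-\bar eU)$, then for small $s>0$,*
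$$B(s)=\frac2\pi\sin\frac{2\pi}q\cdot\frac d{ds}\log|\lambda|.$$

*Proof.* We have
$$\frac d{d\lambda}\log\chi_x=\frac{A(x-\bar x\lambda^{q-2})}{1+\lambda^q}.$$
The residue at a root $\sigma$ of $\sigma^q=-1$ is $-\frac{2A}q\operatorname{Re}(x\sigma)$. When $x$ is a step $\omega$, this number lies in $\{-1,2\}$, $\{\pm1\}$ or $\{0,\pm1\}$ for $q=3,4,6$ respectively. So $\chi_\omega$ is rational and finite at infinity, and its only poles are simple poles at such points $\sigma$. Also $\chi_x(\omega\lambda)=\chi_{\omega x}(\lambda)$.

It follows that $\frac1q\sum_\omega\chi_\omega=c+c'/(1+\lambda^q)$ for some constants $c,c'$. The Taylor series of the left side begins
$$1+\Big(\frac{A^q}{q!}-\frac{A^2}{q-1}\Big)\lambda^q.$$
By the choice of $A$, we get $c'=0$ and $c=1$. This is the equation $P=0$.

Similarly, $\frac1{q\lambda}\sum_\omega\bar\omega\chi_\omega$ is a rational function of $\lambda^q$ with one simple pole. It vanishes at infinity and equals $A$ at $0$, so it is $A/(1+\lambda^q)$.

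Introduce coordinates $X,Y$ by $\zeta^x=e^{xX+\bar xY}$. Then
$$\frac{d\zeta_1\wedge d\zeta_2}{\zeta_1\zeta_2}=\pm2i\sin\frac{2\pi}q\,dX\wedge dY.$$
On our branch $X=A\mu$, and we have just shown that $\partial_YP=-\lambda\,dX/d\lambda$. The residue form is therefore $\pm2i\sin\frac{2\pi}q\,d\lambda/\lambda$. For real $s$ the other branch is the conjugate of this one. This gives the formula for $B$ up to sign, and $\tau>0$ fixes the sign. ∎

The coefficients of $\lambda$ and $U$ are visibly nonnegative. The obstacle is the division by $\lambda$.

**Lemma 7.** *$\log(\lambda/\mu)=\sum_{n\ge1}g_n\mu^{qn}$, with every $g_n>0$.*

*Proof.* Let $\sigma=e^{i\pi/q}$. On the ray $\mu=\sigma r$ we have $\lambda=\sigma y(r)$, where $y'=1-y^q$. Thus $\lambda$ exists along the whole ray, and $0<y<1$. From each point of the ray, continue $\lambda$ horizontally to the right, by following the vector field $1+\lambda^q$.

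The solution stays in the sector $0<\arg\lambda<2\pi/q$. Indeed, the real axis is invariant, and on the other boundary ray the field is real and positive, so it points inward.

The solution also cannot blow up. Suppose it did so at $\mu_0$. From $(\lambda^{1-q})'=-(q-1)(1+\lambda^{-q})$ we would get $\lambda^{1-q}\sim(q-1)(\mu_0-\mu)>0$. Within our sector this forces $\theta=\arg\lambda\to0$. But
$$\theta'=|\lambda|^{q-1}\sin(q-1)\theta-|\lambda|^{-1}\sin\theta$$
is positive when $|\lambda|>1$ and $\theta>0$ is small, a contradiction.

So $\lambda$ is holomorphic on the sector $0<\arg\mu<\pi/q$, and $g=\log(\lambda/\mu)$ is a holomorphic function of $\xi=\mu^q\in\mathbb H$. Its imaginary part $\arg\lambda-\arg\mu$ is bounded. It vanishes on the negative axis, and has nonnegative lower limits on the positive axis. By the maximum principle, $\operatorname{Im}g\ge0$.

The function $g$ is real analytic on $(-\infty,\delta)$ for some $\delta>0$, and $g(0)=0$. Its Nevanlinna representation is therefore
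$$g(\xi)=\int_{[\delta,\infty)}\Big(\frac1{t-\xi}-\frac1t\Big)\,d\nu(t)$$
with $\nu\ge0$. There is no linear term because $\operatorname{Im}g$ is bounded. Since $g=\xi/(q+1)+\cdots$, the measure $\nu$ is nonzero. Thus $g_n=\int t^{-n-1}d\nu>0$. ∎

*Proof of Theorem 3.* By homogeneity we may take $x=e$ primitive. By Lemma 6, the Borel transform in (8) is
$$b(s)=-\tau\operatorname{Re}\log\frac{Ax\lambda}s,\qquad s=A(x\mu-\bar xU),\tag{10}$$
for small real $s$. Changing variables in a residue gives
$$[s^m]\log\frac{Ax\lambda}s=\frac1m\operatorname*{Res}_{\mu=0}\,s^{-m}\frac{\lambda'}\lambda\,d\mu.$$
Insert the expansion
$$s^{-m}=(Ax\mu)^{-m}\sum_{j\ge0}\binom{m+j-1}j\Big(\frac{\bar xU}{x\mu}\Big)^j$$
and multiply by $m!$. This is the stated formula.

Now $U^j$ is $\mu^{(q-1)j}$ times a series in $\mu^q$ with nonnegative coefficients and positive constant term. By Lemma 7, $\lambda'/\lambda$ is $\mu^{-1}$ times a series in $\mu^q$ with all coefficients positive. So $c_{m,j}>0$ when $m-(q-2)j$ is a nonnegative multiple of $q$, and $c_{m,j}=0$ otherwise. ∎

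*Remark.* For $q=3$, the table in [KS, §4.1] has the same absolute values, with plus signs. With definition (1) the common sign is minus. This can be checked at second order, where the differential equations give $a_2=-\tau\operatorname{Re}x^6/(12|x|^8)$ for either orientation of the walk.

## 5. Explicit constants

**Theorem 4.** *For the simple random walk on $\mathbb Z^2$, inequality (4) holds for all $x\neq0$ and $K\ge2$. The constant $\kappa$ cannot be increased, even at the cost of a larger prefactor.*

*Proof.* Take $q=4$ and $u=x/|x|$. Define $\lambda=\lambda_u(t)$ and $f_u$ by
$$t=\sqrt8\int_0^\lambda\frac{u-\bar uy^2}{1+y^4}\,dy,\qquad f_u(t)=\log\frac{\sqrt8\,|\lambda|}t.\tag{11}$$
We first extend these functions to all $t>0$. Note that
$$\chi_1(\lambda)=\frac{\lambda+\lambda^{-1}+\sqrt2}{\lambda+\lambda^{-1}-\sqrt2},\qquad\chi_i(\lambda)=\chi_1(i\lambda)$$
are real or infinite on $\mathbb T$.

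Suppose $x$ is off the axes. The integrand in (11) has no zero in the open unit disc, so $\lambda_u$ continues analytically as long as it stays there. By Lemma 4, the corresponding point of the curve remains in $(\mathbb C^*)^2$ and is nonreal. So $\lambda_u$ cannot approach $\mathbb T$ at a finite $t$, and (10) holds for all $s>0$.

On the axes we may take $u=1$. Then $t=\log\chi_1(\lambda)$, so $\lambda_1$ increases from $0$ to $1$ as $t$ goes from $0$ to $\kappa$. The definition of $B$ gives directly
$$B(s)=\frac2\pi\big((\cosh s-1)(3-\cosh s)\big)^{-1/2}.$$
This is integrable at $\kappa=\operatorname{arcosh}3$ and imaginary beyond it. We therefore put $\lambda_1(t)=1$ for $t\ge\kappa$.

In both cases Theorem 1 reads
$$a(x)=a_0(x)-\frac2\pi\int_0^\infty e^{-s}f_u(s/|x|)\,ds.\tag{12}$$

By Theorem 3, $|[t^m]f_u|\le[t^m]f_1$. Since $f_1$ is analytic on $[0,\kappa)$, Pringsheim's theorem shows that its series converges there. Monotone convergence then gives
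$$\sum_m\big|[t^m]f_u\big|\,\kappa^m\le f_1(\kappa)=\log\frac{\sqrt8}\kappa<\frac12.\tag{13}$$
Let $S_K$ be the Taylor polynomial of $f_u$ of degree less than $K$. By (13), we have $|f_u-S_K|\le\frac12(t/\kappa)^K$ for $t\le\kappa$, and $|S_K|\le\frac12(t/\kappa)^K$ for $t\ge\kappa$.

It remains to bound $f_u$ for $t\ge\kappa$. Since $|\lambda|\le1$, we have $f_u<\frac12$. The integrand in (11) has modulus at most $1/(1-|y|^2)$, so $|\lambda|\ge\tanh(t/\sqrt8)$. Using $\tanh y\ge y/\sqrt{1+y^2}$, we get
$$f_u(t)\ge-\frac{t^2}{16}\ge-\frac12\Big(\frac t\kappa\Big)^2.$$
Hence $|f_u-S_K|\le(t/\kappa)^K$ for all $t>0$. Substituting in (12) gives (4).

Finally, $f_1'$ is unbounded at $\kappa$, so $\sum a_m(1)t^m/m!$ has radius of convergence exactly $\kappa$. A bound of the form (4) with a larger constant in place of $\kappa$ would give a larger radius. ∎

Choosing $K=\lceil\kappa|x|\rceil$ gives an error of $O\big(|x|^{1/2}(3+2\sqrt2)^{-|x|}\big)$. For $K=12$ the error is below $3.4\cdot10^5|x|^{-12}$ at every $x\ne0$. The computer-assisted bound in [KS] is $10^{25}|x|^{-12}$, for $|x|>1200$.

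### 5.1. Other walks

Planarity cannot be dropped from Theorem 1. Let a walk on $\mathbb Z^2$ take each axis step with probability $p>0$ and each diagonal step with probability $p'>0$, where $4p+4p'=1$. We show that *clause 2 of Theorem 1 holds for this walk if and only if $p'\le p/2$.*

Suppose $p'\le p/2$. Add a vertex at the centre of each square, and join it to the four corners with conductance $4p'$. Give the edges of $\mathbb Z^2$ conductance $p-2p'$. This network is planar. Eliminating the centres by the star–mesh transformation gives back our walk, so by (5) the two potentials are proportional on $\mathbb Z^2$. Theorem 1 applies.

Suppose $p'>p/2$, and take $e=(1,0)$. With $Z=z+z^{-1}$, integration over $w\in\mathbb T$ gives
$$F(z)^{-2}=(p+2p')(2-Z)\big(1+2p+(2p'-p)Z\big).$$
The last factor has a simple zero at some $-\sigma\in(-1,0)$, and $F$ is imaginary on $(-\sigma,0)$. The deformation leading to (7) is still valid, but the negative segment now contributes. Formula (8) acquires the additional term
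$$\pm\frac{(-1)^n}\pi\int_0^\sigma t^{n-1}|F(-t)|\,dt.$$
This term is exponentially small, so it does not change the expansion. It is never zero, so (3) fails at every nonzero point of the axis. For the king's walk of [KS], where $p=p'$, we get $\sigma=5-2\sqrt6$.
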